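\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linktoc=all,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\pot}{\sqrt{-1}\del\bar\del}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}(\theta)}
\newcommand{\amp}{\mathrm{Amp}(\theta)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Local regularity in big classes]{Local regularity and propagation of singularities for complex Monge-Amp\`ere equations in big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
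\raggedbottom

\begin{abstract}
We consider the complex Monge-Amp\`ere equation with an $L^p$ density, $p>1$, in a big class on a compact K\"ahler manifold. On the complement of a closed complete pluripolar set in the ample locus, the solution is locally $W^{2,q}$ for all finite $q$, $C^{2,\beta}$, or smooth, according as the log density is continuous, locally $C^{0,\beta}$, or smooth there. No other condition on the density is required. The restriction $p>1$ is necessary. On $\PP^n$, $n\ge2$, we construct an integrable density, smooth and positive away from one point, whose potential is continuous but is not locally H\"older continuous away from that point. This settles a question of Dinew, Guedj and Zeriahi, positively for $p>1$ and negatively for $p=1$. The main tool is a maximum principle on the singular set of a H\"older continuous local solution.
\end{abstract}

\maketitle
\tableofcontents

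\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For $0\le f\in L^1(X,\omega^n)$ with $\int_Xf\omega^n=\vol$, Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ} showed that
\begin{equation}\label{MA}
\langle(\theta+\pot\varphi)^n\rangle=f\omega^n,\qquad \sup_X\varphi=0,
\end{equation}
has a unique solution $\varphi\in\mathrm{PSH}(X,\theta)$. This extends the theorems of Yau \cite{Yau} and Ko{\l}odziej \cite{Kol} for K\"ahler classes. If $f\in L^p$ with $p>1$, then $\varphi$ has minimal singularities \cite{BEGZ} and is locally H\"older continuous on the ample locus $\amp$ \cite{DDGHKZ}.

For smooth positive $f$, smoothness on $\amp$ was proved in \cite{BEGZ} for nef classes. Nefness was recently removed by Guyett and Mc Gowan \cite{GM} and, with a different method, by Trusiani \cite{Tru}, who also treats log K\"ahler-Einstein metrics. The main theorem of \cite{GM} allows $f\in L^p$ to degenerate outside a Zariski open set $U\subseteq\amp$. It assumes that $F=\log f$ lies in $C^{0,\beta}_{\loc}(U)$, and that either
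\begin{itemize}
\item[(i)] $\Delta_\omega F\geq -Ce^{-B\phi}$, where $\phi$ has analytic singularities along $X\setminus U$, or
\item[(ii)] $F$ is a difference of two quasi-plurisubharmonic functions on $X$, the second locally bounded on $U$.
\end{itemize}
The conclusion is $\varphi\in C^{2,\alpha}_{\loc}(U)$ for $\alpha<\beta$. Condition (ii) comes from the work of Di Nezza and Lu \cite{DL} on integrable densities in K\"ahler classes.

Both conditions involve second derivatives of $F$, and both restrict $F$ near $X\setminus U$. When the class is K\"ahler and $U=X$, they are known to be unnecessary. In that case Li, Wang and Zheng \cite{LWZ} proved $\varphi\in C^{2,\beta}$ for $F\in C^{0,\beta}(X)$, and Seyyedali \cite{Sey} proved $\varphi\in W^{2,q}$ for $F\in C^0(X)$ and all $q<\infty$. These results require control of $F$ on the whole manifold. Whether regularity off a divisor suffices was asked by Dinew, Guedj and Zeriahi \cite{DGZ}. In our notation their question reads as follows.\medskip

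\noindent\textbf{Question 22:} \emph{Let $\theta=\omega$, and let $f\in L^1$ be smooth off a divisor $D\subset X$. Is the solution of \eqref{MA} smooth off $D$?}\medskip

As usual, $f$ is understood to be positive off $D$. We show that the answer is yes if $f\in L^p$ for some $p>1$, and no in general. A set $Z\subset X$ is called \emph{complete pluripolar} if $Z=\{\varrho=-\infty\}$ for a quasi-plurisubharmonic function $\varrho\not\equiv-\infty$ on $X$. Proper analytic sets, including the empty set, are examples.

\begin{theorem}\label{main}
Let $\theta$ represent a big class, and let $0\le f\in L^p(X,\omega^n)$, $p>1$, have integral $\vol$. Let $Z\subset X$ be closed and complete pluripolar, and suppose that $f$ is positive and continuous on $U=\amp\setminus Z$. Then the solution $\varphi$ of \eqref{MA} has the following properties.
\begin{enumerate}
\item $\varphi\in W^{2,q}_{\loc}(U)$ for every $q<\infty$.
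\item If $f\in C^{k,\beta}_{\loc}(U)$ with $k\ge0$ and $0<\beta<1$, then $\varphi\in C^{k+2,\beta}_{\loc}(U)$. In particular, $\varphi$ is smooth on $U$ when $f$ is.
\end{enumerate}
\end{theorem}

Thus conditions (i) and (ii) can be deleted from the theorem of \cite{GM}, and no H\"older exponent is lost. To our knowledge, Theorem \ref{main} is new already for a K\"ahler class and a density that is smooth and positive off a divisor. The remaining integrability assumption is needed.

\begin{theorem}\label{counter}
Let $\theta=\omega$ be the Fubini-Study form on $\PP^n$, $n\geq2$, and let $x_0\in\PP^n$. There is $f\in C^\infty(\PP^n\setminus\{x_0\})$ with $\inf f>0$, $\int f\omega^n=\int\omega^n$ and
\begin{equation}\label{orlicz}
\int_{\PP^n}f\exp\big((\log^+f)^\vartheta\big)\,\omega^n<\infty\qquad\text{for every }0<\vartheta<1,
\end{equation}
with the following property. The solution of \eqref{MA} is continuous on $\PP^n$, but there is a point $x_1\neq x_0$ in no neighborhood of which it is H\"older continuous.
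\end{theorem}

Any hyperplane that contains $x_0$ and misses $x_1$ gives a negative answer to Question 22. Note that \eqref{orlicz} places $f$ in $L(\log L)^N$ for every $N$. Some condition on $U$ is also needed in Theorem \ref{main}, because B{\l}ocki's singular local solution \cite{Blocki} can be grafted into $X$; see Remark \ref{graft}.

We deduce Theorem \ref{main} from a local statement, which says that singularities propagate to the boundary.

\begin{theorem}\label{local}
Let $\Omega\subset\CC^n$ be open and $F\in C^0(\Omega)$. Let $u$ be a locally H\"older continuous plurisubharmonic solution of $\det(u_{i\bar j})=e^F$ in the sense of Bedford and Taylor. Let $\Sigma\subset\Omega$ be the complement of the set of points near which $u$ is $C^{1,\alpha}$ for some $\alpha>1-2/n$.
\begin{enumerate}
\item We have $u\in W^{2,q}_{\loc}(\Omega\setminus\Sigma)$ for all $q<\infty$. If $F\in C^{k,\beta}_{\loc}(\Omega)$ with $k\geq0$ and $0<\beta<1$, then $u\in C^{k+2,\beta}_{\loc}(\Omega\setminus\Sigma)$.
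\item If $D\Subset\Omega$ is open and $\psi$ is plurisubharmonic near $\overline D$, then
\[
\sup_{\Sigma\cap D}(\psi-u)\le\sup_{\Sigma\cap\del D}(\psi-u),\qquad\text{where }\sup\varnothing=-\infty.
\]
\end{enumerate}
\end{theorem}

Part (2) plays the role that Caffarelli's theorem on extreme points \cite{Caf} plays for the real equation. It shows that $\Sigma$ is empty if it is compact. With $\psi=0$, it also shows that $\Sigma$ is empty if $\Omega$ is bounded and $u\to0$ at $\del\Omega$. The closest earlier result is the Pogorelov estimate of Hung, Liu and Trudinger \cite{HLT}, which concerns $C^2$ solutions with zero boundary values, bounded gradient and Dini continuous $F$. An example of Wang and Wang shows that continuity of $u$ would not suffice; see \cite[Section 1]{HLT} and \cite{WW}. For H\"older continuous $F$, part (1) is due to Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHHLSZ}. Our results are qualitative. We give no rate of blow-up near $X\setminus U$, and we do not treat $C^2$ regularity for Dini densities.

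The proof of Theorem \ref{local} has three steps. First, we regularize $u$ on a small ball by a Monge-Amp\`ere flow whose boundary values are mollified at a scale depending on the time $t$. H\"older continuity of $u$ is used only here, and it gives a Laplacian bound $Ct^{-N}$ with a large $N$. Second, we prove an integral estimate along the flow with a weight $e^{A(\psi-v)}$, where $v$ is the evolving potential, and with constants independent of $A$. The use of a flow to estimate powers of the Laplacian comes from \cite{LWZ}; see also \cite{HZ}. The almost constancy of these integrals in time, obtained from the square of the speed, is due to \cite{Sey} in the compact case, and the underlying integration by parts goes back to Chen and He \cite{CH}. Third, the choice $A=K\log(1/t)$ gives a maximum principle for the exponent with which the Laplacian grows as $t\to0$. At a strict maximum of $\psi-u$ on $\Sigma$, this exponent must vanish, and the point is then regular.

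Section \ref{sec2} constructs the flow and proves the polynomial bound. Section \ref{sec3} contains the weighted estimate. Theorems \ref{local} and \ref{main} are proved in Section \ref{sec4}, and Theorem \ref{counter} in Section \ref{sec5}.

\section{Preliminaries and Initial Estimates}\label{sec2}

\subsection{Notation and Known Results}
We write $B_r(x)$ for Euclidean balls in $\CC^n$, and $B_r=B_r(0)$, $B=B_1$. Lebesgue measure is $dV$, and $\Delta=\sum_i\del_i\del_{\bar i}$. We denote by $\rho_r$ a standard radial mollifier supported in $B_r$. A function is \emph{locally H\"older continuous} if it is H\"older continuous near each point, with an exponent that may depend on the point.

For a smooth strictly plurisubharmonic function $v$ we set
\[
g=(v_{i\bar j}),\quad G=\log\det g,\quad H=\Delta v,\quad T=\sum_ig^{i\bar i},\quad L=g^{i\bar j}\del_i\del_{\bar j}.
\]
For real functions $a,b$, let $\langle\del a,\del b\rangle_g=\operatorname{Re}(g^{i\bar j}a_ib_{\bar j})$. Without the subscript, the pairing is Euclidean. Diagonalizing $g$ gives
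\begin{equation}\label{elementary}
H\le ne^GT^{n-1},\qquad T\le ne^{-G}H^{n-1},\qquad H^{-1}|\del a|^2\le|\del a|_g^2\le T|\del a|^2.
\end{equation}
Let $h$ be another K\"ahler metric, with curvature $R^h$. In an $h$-unitary frame in which $g$ is diagonal with entries $\lambda_i$, the Aubin-Yau inequality \cite{Yau} reads
\begin{equation}\label{AY}
L\log\Tr_hg\geq\frac1{\Tr_hg}\Big(\Delta_hG+\sum_{i,k}R^h_{i\bar ik\bar k}\frac{\lambda_k}{\lambda_i}\Big).
\end{equation}
For the Euclidean metric this is $L\log H\geq H^{-1}\Delta G$.

Besides the comparison principle \cite{BT}, we use the following results.
\begin{itemize}
\item[(A)] \cite{CKNS} For $F,b\in C^\infty(\overline B)$, there is a strictly plurisubharmonic $u\in C^\infty(\overline B)$ with $\det(u_{i\bar j})=e^F$ and $u=b$ on $\del B$.
\item[(B)] (\cite{HL}; see \cite[Theorem 2.2 and the remark following it]{Do}.) Let $v_0$ be smooth and strictly plurisubharmonic near $\overline B$, and let $b\in C^\infty(\overline B\times[0,\tau))$. Suppose that $b=v_0$ and $\del_tb=\log\det((v_0)_{i\bar j})$ on $\del B\times\{0\}$. Then $\del_tv=\log\det(v_{i\bar j})$ has a solution
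\[
v\in C^\infty(B\times(0,\tau))\cap C^{2;1}(\overline B\times[0,\tau)),
\]
strictly plurisubharmonic in $z$, with initial value $v_0$ and boundary value $b$. Here $C^{2;1}$ means $C^2$ in space and $C^1$ in time.
\item[(C)] \cite[Theorem 1.2]{LLZ} Let $u$ be a plurisubharmonic weak solution of $\det(u_{i\bar j})=e^F$ on a ball, with $F\in C^{0,\beta}$ and $0<\beta<1$. If $u\in C^{1,\alpha}$ with $1-\frac{\beta}{n(2+\beta)-1}<\alpha<1$, then $u\in C^{2,\beta}_{\loc}$.
\item[(D)] (\cite[Theorem 4.1]{BEGZ}, \cite[Theorem D]{DDGHKZ}.) If $f\in L^p$ with $p>1$, the solution $\varphi$ of \eqref{MA} is locally H\"older continuous on $\amp$. It has minimal singularities, meaning that every $\theta$-plurisubharmonic function is at most $\varphi+C$ for some $C$.
\item[(E)] \cite{Kol} If $\theta=\omega$ and $\int_Xf\log^{n+1}(e+f)\,\omega^n\le M$, the solution of \eqref{MA} is continuous and is bounded in terms of $X$, $\omega$ and $M$.
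\end{itemize}

\subsection{Regularization by a Flow}\label{flowsec}
Let $u$ be as in Theorem \ref{local}, let $x\in\Omega$, and let $0<\delta\le1$. Replace $u$ by $e^{-F(x)/n}r^{-2}u(x+rz)$ with $r$ small. Then $x$ becomes the origin and, for some $0<\gamma<1$,
\begin{equation}\label{normalized}
u\in C^{0,\gamma}(B_2),\qquad\det(u_{i\bar j})=e^F,\qquad|F|\le\delta\quad\text{on }B_2.
\end{equation}
We assume \eqref{normalized} for the rest of this section.

Set $d=1-|z|^2$ and $\chi=-d^{1/n}$. The complex Hessian of $\chi$ has the eigenvalue $\frac1nd^{1/n-1}$ with multiplicity $n-1$. Its remaining eigenvalue is $\frac1nd^{1/n-2}\big(d+(1-\frac1n)|z|^2\big)$. Hence
\begin{equation}\label{chi}
(\chi_{i\bar j})\geq\frac1n\,\mathrm{Id},\qquad\det(\chi_{i\bar j})\geq\frac1{2(nd)^n}\qquad\text{on }B.
\end{equation}

For $0<t<1$, let $b_t=u*\rho_{r(t)}$ with $r(t)=t^{2/\gamma}$. This function is smooth in $(z,t)$ and plurisubharmonic near $\overline B$. Since $|\del_r(u*\rho_r)|\le Cr^{\gamma-1}$, we have
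\begin{equation}\label{bt}
|\del_tb_t|\le Ct,\qquad\Delta b_t\le Ct^{-4/\gamma}\qquad\text{on }\overline B.
\end{equation}
Fix $0<t_0<1/4$ such that $|\del_tb_t|\le\delta$ for $t\le2t_0$.

For $0<\epsilon\le t_0$, choose $F_\epsilon\in C^\infty(\overline B)$ such that $|F_\epsilon|\le\delta$, $F_\epsilon=\del_tb_t|_{t=\epsilon}$ on $\del B$, and $F_\epsilon\to F$ locally uniformly in $B$ as $\epsilon\to0$. It is enough to patch $F*\rho_\epsilon$ and $\del_tb_t|_{t=\epsilon}$ with a cutoff. Let $u_\epsilon$ be the solution in (A) with data $F_\epsilon$ and $b_\epsilon$. The compatibility condition in (B) holds, so we obtain $v_\epsilon$ with
\begin{equation}\label{flow}
\begin{cases}
\del_tv_\epsilon=\log\det((v_\epsilon)_{i\bar j})&\text{on }\overline B\times[0,t_0],\\
v_\epsilon=b_{t+\epsilon}&\text{on }\del B\times[0,t_0],\\
v_\epsilon=u_\epsilon&\text{at }t=0.
\end{cases}
\end{equation}
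We write $G_\epsilon$ and $H_\epsilon$ for the quantities attached to $v_\epsilon$.

\begin{lem}\label{close}
We have $|G_\epsilon|\le\delta$. Moreover, $\sup_{\overline B}|v_\epsilon(\cdot,t)-u|\to0$ as $(\epsilon,t)\to(0,0)$.
\end{lem}

\begin{proof}
The function $G_\epsilon=\del_tv_\epsilon$ satisfies $(\del_t-L)G_\epsilon=0$, and $|G_\epsilon|\le\delta$ on the parabolic boundary. The maximum principle gives the first claim, and therefore $|v_\epsilon-u_\epsilon|\le\delta t$.

Define $\eta_\epsilon\geq0$ by $\eta_\epsilon^n=\sup_B|e^{F_\epsilon}-e^F|/\det(\chi_{i\bar j})$. The numerator is bounded and tends to zero locally uniformly, so $\eta_\epsilon\to0$ by \eqref{chi}. The function $u+\eta_\epsilon\chi$ is a subsolution of the equation for $u_\epsilon$, and $u_\epsilon+\eta_\epsilon\chi$ is a subsolution of the equation for $u$. By comparison, $|u_\epsilon-u|\le\eta_\epsilon+\sup_{\del B}|b_\epsilon-u|\to0$.
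\end{proof}

\subsection{A Polynomial Trace Bound}
We take the trace with respect to the hyperbolic metric of the ball. On the boundary this involves only complex tangential directions, so no estimate of normal second derivatives is needed.

\begin{lem}\label{poly}
Let $N=\max\{4/\gamma,n-1\}$. There is $C$ independent of $\epsilon$ such that
\[
(1-|z|^2)H_\epsilon\le Ct^{-N}\qquad\text{on }B\times(0,t_0].
\]
\end{lem}

\begin{proof}
We drop the index $\epsilon$ and set
\[
S=\sum_{k,l}(\delta_{kl}-z_k\bar z_l)v_{k\bar l},\qquad\text{so that}\quad d\cdot H\le S\le H.
\]
Let $h$ be the metric with potential $-\log d$. Then $\Tr_hg=d\cdot S$ and $\Tr_gh=-L\log d$, and $R^h_{i\bar ik\bar k}=-1-\delta_{ik}$ in every unitary frame. Since $\del_t\Tr_hg=\Delta_hG$, inequality \eqref{AY} gives
\[
(\del_t-L)\log\Tr_hg\le\Tr_gh+\frac n{\Tr_hg}.
\]
Subtracting $(\del_t-L)\log d=\Tr_gh$, we obtain
\begin{equation}\label{logS}
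(\del_t-L)\log S\le\frac n{d\cdot S}.
\end{equation}
By \eqref{chi}, $L\chi\geq T/n$. The arithmetic-geometric mean inequality and $G\le1$ also give $L\chi\geq(2e)^{-1/n}/d\geq2/(5d)$. Hence
\begin{equation}\label{Lchi}
L\chi\geq\frac1{5d}+\frac T{2n}.
\end{equation}

The function $Q=t^NSe^\chi$ is continuous on $\overline B\times[0,t_0]$ and vanishes at $t=0$. It suffices to bound $Q$ at a maximum point $(z,t)$, where necessarily $t>0$.

Suppose that $z\in B$. If $S\le5n$ at this point, we are done. Otherwise \eqref{logS} and \eqref{Lchi} give
\[
0\le(\del_t-L)\log Q\le\frac Nt-\frac T{2n}.
\]
By \eqref{elementary}, $S\le H\le Ct^{1-n}$, so $Q\le C$.

Suppose that $z\in\del B$. Then $S$ is the trace of $(v_{i\bar j})$ on the complex tangent space of the sphere. Write $b=b_{t+\epsilon}$, and let $\del_\nu$ be the outward normal derivative. As $v-b$ vanishes on the sphere, its complex Hessian on that space is $\frac12\del_\nu(v-b)\,\mathrm{Id}$. Since $b$ is plurisubharmonic and $\det g\le e$, comparison gives $v\geq b+e(|z|^2-1)$. Thus $\del_\nu(v-b)\le2e$. By \eqref{bt}, $S\le\Delta b+(n-1)e\le Ct^{-N}$, and again $Q\le C$.
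\end{proof}

\section{Weighted Integral Estimates}\label{sec3}

In this section $D\subset\CC^n$ is open, and $v$ is a smooth solution of $\del_tv=G$ on $D\times[t_1,t_2]$, strictly plurisubharmonic in $z$. We fix a real function $\zeta\in C_c^\infty(D)$ and an exponent $q>1$. From now on we use the notation
\[
q'=q+n-1.
\]
Part (1) below is a local form of \cite[Proposition 4.1]{Sey}. In part (2) it is essential that the constant does not depend on $A$.

\begin{prop}\label{weighted}
There is $\delta_q\in(0,1)$, depending only on $n$ and $q$, such that the following hold if $|G|\le\delta_q$.
\begin{enumerate}
\item With $C=C(n,q)$,
\[
\int\zeta^2H^q\,dV\Big|_{t_1}\le C\int\zeta^2H^q\,dV\Big|_{t_2}+C\int_{t_1}^{t_2}\!\!\int|\del\zeta|^2H^{q'}\,dV\,dt.
\]
\item Let $\psi\in C^\infty(D)$ satisfy $(\psi_{i\bar j})\geq\kappa\,\mathrm{Id}$ with $\kappa>0$, and let $A(t_2-t_1)=\delta_q^2$. With $C=C(n,q,\kappa)$,
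\begin{align*}
\int\zeta^2H^qe^{A(\psi-v)}\,dV\Big|_{t_1}&\le C\max_{[t_1,t_2]}\int\zeta^2e^{A(\psi-v)}\,dV\\
&\quad+C\int_{t_1}^{t_2}\!\!\int|\del\zeta|^2H^{q'}e^{A(\psi-v)}\,dV\,dt.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together, taking $A=\kappa=0$ and $\psi=0$ in part (1). Write $\delta=\delta_q<1$ for the constant to be chosen. Until it is chosen, all constants depend only on $n$ and $q$. Set
\[
w=\psi-v,\qquad\Phi=q\log H+Aw,\qquad d\mu=e^{\Phi+G}\,dV,
\]
and consider the following functions of time:
\begin{align*}
I&=\int\zeta^2\,d\mu,&J&=\int\zeta^2T\,d\mu,&E&=\int|\del\zeta|_g^2\,d\mu,\\
P&=\int\zeta^2|\del\Phi|_g^2\,d\mu,&\Gamma&=\int\zeta^2|\del G|^2_g\,d\mu,&R&=A^2\!\int\zeta^2\frac{|\del w|^2}H\,d\mu.
\end{align*}
Let $\Theta=\Gamma+E+AI$. For smooth real functions $a,b$, with $a$ compactly supported,
\begin{align}
\int a\,Lb\,d\mu&=-\int\langle\del a+a\,\del\Phi,\del b\rangle_g\,d\mu,\label{ibp1}\\
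\int\frac aH\,\Delta b\,d\mu&=-\int\frac1H\Big\langle\del a+a\,\del\Big[\Big(1-\frac1q\Big)\Phi+\frac Aqw+G\Big],\del b\Big\rangle\,d\mu.\label{ibp2}
\end{align}
The first identity holds because $e^Gg^{i\bar j}$ is divergence free. The second holds because the expression in square brackets equals $\Phi+G-\log H$.

\textit{Estimates at a fixed time.} Apply \eqref{ibp2} with $a=\zeta^2$ and $b=Aw$. Since $\Delta w\geq-H$, the left side is at least $-AI$. By \eqref{elementary} and Cauchy-Schwarz,
\[
\frac Rq\le AI+\sqrt R\,\big(2\sqrt E+\sqrt P+\sqrt\Gamma\big),\qquad\text{so}\quad R\le C(P+\Theta).
\]
Next, \eqref{ibp2} with $a=\zeta^2$ and $b=G$ gives
\[
\Big|\int\zeta^2\frac{\Delta G}H\,d\mu\Big|\le\sqrt\Gamma\,\big(2\sqrt E+\sqrt P+\sqrt R+\sqrt\Gamma\big)\le C\sqrt{\Theta(P+\Theta)}.
\]
By \eqref{AY}, $L\Phi\geq qH^{-1}\Delta G+A\kappa T-nA$. We integrate this against $\zeta^2d\mu$ and use \eqref{ibp1} to get
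\[
P+A\kappa J\le nAI+2\sqrt{PE}+C\sqrt{\Theta(P+\Theta)}\le\frac P2+C\Theta.
\]
Therefore
\begin{equation}\label{fixedtime}
P+R+A\kappa J\le C\Theta.
\end{equation}
Now let $\sigma$ be a polynomial in one variable, and let $\|\sigma\|=\max_{[-\delta,\delta]}|\sigma|$. Take $a=\zeta^2\sigma(G)$ and $b=G$ in \eqref{ibp1} and \eqref{ibp2}. By \eqref{fixedtime},
\begin{align}
\Big|\int\zeta^2\big(\sigma(G)LG+\sigma'(G)|\del G|_g^2\big)\,d\mu\Big|&\le C\|\sigma\|\,\Theta,\label{sigma1}\\
\Big|\int\zeta^2\sigma(G)\frac{\Delta G}H\,d\mu\Big|&\le C\big(\|\sigma\|+\|\sigma'\|\big)\Theta.\label{sigma2}
\end{align}

\textit{Variation in time.} Along the flow, $\del_tG=LG$, $\del_tH=\Delta G$ and $\del_tw=-G$. Thus
\[
\del_t(d\mu)=\Big(LG+q\frac{\Delta G}H-AG\Big)d\mu.
\]
Taking $\sigma=1$ in \eqref{sigma1} and \eqref{sigma2}, we find $|I'|\le C_0\Theta$. For $Y=\int\zeta^2G^2\,d\mu$ we have
\[
Y'=\int\zeta^2\Big((2G+G^2)LG+qG^2\frac{\Delta G}H-AG^3\Big)d\mu\le-2\Gamma+C_0\delta\,\Theta,
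\]
after enlarging $C_0=C_0(n,q)$. Here we used \eqref{sigma1} with $\sigma(G)=2G+G^2$ and \eqref{sigma2} with $\sigma(G)=G^2$.

Fix $\delta$ with $6C_0\delta\le1$. Then $Y'\le-\Theta+2E+2AI$. Let $I^*=\max_{[t_1,t_2]}I$ and $\mathcal E=\int_{t_1}^{t_2}E\,dt$. Since $0\le Y\le\delta^2I^*$ and $A(t_2-t_1)\le\delta^2$, integration gives
\begin{equation}\label{intTheta}
\int_{t_1}^{t_2}\Theta\,dt\le3\delta^2I^*+2\mathcal E.
\end{equation}
The oscillation of $I$ is therefore at most $\frac12I^*+2C_0\mathcal E$. Hence
\begin{equation}\label{constant}
I^*\le2I(t)+4C_0\mathcal E\qquad\text{for all }t\in[t_1,t_2].
\end{equation}
By \eqref{elementary}, $E\le n\int|\del\zeta|^2H^{q'}e^{Aw}\,dV$. Part (1) follows by taking $t=t_2$.

\textit{Use of the weight.} In part (2), \eqref{fixedtime} and \eqref{intTheta} give $A\kappa\int_{t_1}^{t_2}J\,dt\le C(I^*+\mathcal E)$. Since $A(t_2-t_1)=\delta^2$, by \eqref{constant} there is a time $t_*$ with
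\[
\kappa J(t_*)\le C_1\big(I(t_*)+\mathcal E\big),\qquad C_1=C_1(n,q).
\]
At this time, the set $\{T>2C_1/\kappa\}$ contributes at most $\frac12(I(t_*)+\mathcal E)$ to $I(t_*)$. On its complement $H\le C(n,q,\kappa)$, by \eqref{elementary}. Consequently
\[
I(t_*)\le C(n,q,\kappa)\int\zeta^2e^{Aw}\,dV\Big|_{t_*}+\mathcal E.
\]
Inserting this in \eqref{constant} proves part (2).
\end{proof}

\section{Growth Exponents and Regularity}\label{sec4}

\subsection{A Maximum Principle for the Growth Exponent}
Assume \eqref{normalized}, and let $v_\epsilon$ be the solutions of \eqref{flow}. For $x\in B$ and $q>1$, let $e_q(x)$ be the infimum of all $\eta\geq0$ with the following property: there are a neighborhood $W\subset B$ of $x$ and constants $C,\epsilon_0>0$ such that
\[
\int_WH_\epsilon(\cdot,t)^q\,dV\le Ct^{-\eta}\qquad\text{for }0<t\le t_0,\quad0<\epsilon\le\epsilon_0.
\]
By Lemma \ref{poly}, it is enough to check this for small $t$, and
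\begin{equation}\label{crude}
0\le e_q\le Nq\qquad\text{on }B.
\end{equation}

\begin{lem}\label{gap}
Suppose that $\delta\le\delta_q$ and $e_{q'}(x)<1$. Then $u\in W^{2,q}$ near $x$.
\end{lem}

\begin{proof}
Choose $\eta<1$ and $W$ as in the definition of $e_{q'}(x)$, and $\zeta\in C_c^\infty(W)$ equal to one near $x$. Apply Proposition \ref{weighted}(1) with $t_2=t_0$, and let $t_1\to0$. Using Lemma \ref{poly} at time $t_0$, we obtain
\[
\int\zeta^2(\Delta u_\epsilon)^q\,dV\le C+C\int_0^{t_0}t^{-\eta}\,dt
\]
uniformly for small $\epsilon$. Since $u_\epsilon\to u$ uniformly, $\Delta u\in L^q$ near $x$. The Calder\'on-Zygmund estimate finishes the proof.
\end{proof}

\begin{lem}\label{maxexp}
Suppose that $\delta\le\delta_q$. Let $D\Subset B$ be open, let $\psi$ be smooth and strictly plurisubharmonic near $\overline D$, and set $w=\psi-u$. For all $K>0$ and $x\in D$,
\[
e_q(x)+Kw(x)\le\max\Big\{K\max_{\overline D}w,\ \sup_{\del D}\big(e_{q'}+Kw\big)\Big\}.
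\]
\end{lem}

\begin{proof}
Let $m$ be larger than the right side, and let $\sigma>0$. By compactness, we can cover $\del D$ by finitely many open sets $W_i$ and find $\eta_i\geq0$ such that, for small $\epsilon$ and all $0<s\le t_0$,
\[
\int_{W_i}H_\epsilon(\cdot,s)^{q'}\,dV\le Cs^{-\eta_i},\qquad\eta_i+K\sup_{W_i}w<m.
\]
Choose $\zeta\in C_c^\infty(D)$ equal to one near $x$ and near the compact set $\overline D\setminus\bigcup_iW_i$. Then $\del\zeta$ is supported in $\bigcup_iW_i$. Let $W$ be a neighborhood of $x$ on which $\zeta=1$ and $w\geq w(x)-\sigma$.

For small $t>0$ we apply Proposition \ref{weighted}(2) with
\[
A=K\log\frac1t,\qquad t_1=t,\qquad t_2=t+\frac{\delta_q^2}A.
\]
Note that $t_2\to0$ as $t\to0$. By Lemma \ref{close}, for all sufficiently small $t$ and $\epsilon$ we have $t_2\le t_0$ and $|v_\epsilon-u|\le\sigma$ on $B\times[t_1,t_2]$. Thus
\[
t^{-Kw+K\sigma}\le e^{A(\psi-v_\epsilon)}\le t^{-Kw-K\sigma}\qquad\text{on }D\times[t_1,t_2].
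\]
Also $s^{-\eta_i}\le t^{-\eta_i}$ for $s\in[t_1,t_2]$. Both terms on the right side of Proposition \ref{weighted}(2) are therefore at most $Ct^{-m-K\sigma}$, with $C$ independent of $t$ and $\epsilon$. We conclude that
\[
t^{-Kw(x)+2K\sigma}\int_WH_\epsilon(\cdot,t)^q\,dV\le Ct^{-m-K\sigma}.
\]
Hence $e_q(x)+Kw(x)\le m+3K\sigma$. Let $\sigma\to0$, and let $m$ decrease to the right side of the claim.
\end{proof}

We first apply this away from $\Sigma$. The barrier is a mollification of $u$, as in \cite{DHHLSZ}.

\begin{lem}\label{regular}
Suppose that $\delta\le\delta_q$. Then $e_q=0$ on $B\setminus\Sigma$.
\end{lem}

\begin{proof}
Let $u\in C^{1,\alpha}(B_{3R}(x))$, where $1-2/n<\alpha<1$ and $B_{3R}(x)\Subset B$. For $r<R$, the function $u^r=u*\rho_r$ satisfies on $B_{2R}(x)$
\[
0\le u^r-u\le Cr^{1+\alpha},\qquad|D^2u^r|\le Cr^{\alpha-1},\qquad\det(u^r_{i\bar j})\geq e^{-1}.
\]
The last inequality holds for $u_\epsilon*\rho_r$ by concavity of $\det^{1/n}$, and it passes to the limit $\epsilon\to0$. It follows that $(u^r_{i\bar j})\geq2c_r\mathrm{Id}$, where $c_r=cr^{(n-1)(1-\alpha)}$ and $c>0$ is independent of $r$.

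Apply Lemma \ref{maxexp} with
\[
D=B_R(x),\qquad\psi=u^r-c_r|z-x|^2,\qquad K=\frac{Nq'}{c_rR^2}.
\]
We have $w(x)\geq0$ and $w\le Cr^{1+\alpha}$ on $\overline D$. On $\del D$, \eqref{crude} gives $e_{q'}+Kw\le CKr^{1+\alpha}$. Therefore
\[
e_q(x)\le CKr^{1+\alpha}\le C'r^{2-n(1-\alpha)},
\]
with $C'$ independent of $r$. The exponent is positive, and we let $r\to0$.
\end{proof}

\subsection{Propagation of Singularities}

\begin{proof}[Proof of Theorem \ref{local}]
(1) Let $x\in\Omega\setminus\Sigma$ and $q>1$. Normalize as in \eqref{normalized} around $x$, with $\delta=\min\{\delta_q,\delta_{q'}\}$. Lemma \ref{regular} gives $e_{q'}(0)=0$, so $u\in W^{2,q}$ near $x$ by Lemma \ref{gap}. By Sobolev embedding, $u\in C^{1,\alpha}_{\loc}(\Omega\setminus\Sigma)$ for every $\alpha<1$.

If $F\in C^{0,\beta}_{\loc}$, then (C) gives $u\in C^{2,\beta}_{\loc}(\Omega\setminus\Sigma)$. The equation is now locally uniformly elliptic there. The case $k\geq1$ follows from difference quotients and Schauder estimates.

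(2) Suppose that the inequality fails. The mollifications of $\psi$ decrease to $\psi$, and $\Sigma\cap\del D$ is compact, so it also fails for one of them. After adding a small multiple of $|z|^2$, we may assume that $\psi$ is smooth and strictly plurisubharmonic. Then $\psi-u$ attains its maximum over $\Sigma\cap\overline D$ at a point $x\in\Sigma\cap D$. Subtract from $\psi$ a constant and a small multiple of $|z-x|^2$, so that this maximum becomes strict and equal to zero.

Fix $q>n^2$ and set $q''=q'+n-1$. Normalize as in \eqref{normalized} around $x$, on a ball contained in $D$, with $\delta=\min\{\delta_q,\delta_{q'},\delta_{q''}\}$. Rescale $\psi$ in the same way. Then $0\in\Sigma$, the function $\psi$ is smooth and strictly plurisubharmonic on $B_2$, and $w=\psi-u$ satisfies, for some $c>0$,
\[
w(0)=0,\qquad w\le-4c|z|^2\quad\text{on }\Sigma\cap B.
\]
Set $K=Nq''/c$, and for $\eta>0$ let
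\[
D_\eta=B_{1/2}\cap\{w<\eta\}.
\]
Consider $y\in\del D_\eta$. If $y\notin\Sigma$, then $e_{q''}(y)=0$ by Lemma \ref{regular}, so $e_{q''}(y)+Kw(y)\le K\eta$. If $y\in\Sigma$, then $w(y)\le0<\eta$, which forces $|y|=1/2$. In this case $w(y)\le-c$, and $e_{q''}(y)+Kw(y)\le0$ by \eqref{crude}.

Lemma \ref{maxexp}, applied on $D_\eta$ with exponent $q'$, now gives $e_{q'}(0)\le K\eta$. Neither $K$ nor the flow depends on $\eta$, so $e_{q'}(0)=0$. By Lemma \ref{gap}, $u\in W^{2,q}\subset C^{1,1-2n/q}$ near the origin. Since $1-2n/q>1-2/n$, this contradicts $0\in\Sigma$.
\end{proof}

\subsection{Regularity in Big Classes}
To pass to $X$ we use a singular barrier, in the manner of Tsuji \cite{Tsuji}.

\begin{prop}\label{global}
Let $U=\amp\setminus Z$, with $Z$ closed and complete pluripolar. Let $\varphi\in\mathrm{PSH}(X,\theta)$ have minimal singularities and be locally H\"older continuous on $U$. Suppose that $(\theta+\pot\varphi)^n=f\omega^n$ on $U$, with $f$ positive and continuous there. Then conclusions (1) and (2) of Theorem \ref{main} hold.
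\end{prop}

\begin{proof}
On a coordinate ball in $U$, write $\theta=\pot a$. Theorem \ref{local} applies to $u=a+\varphi$. The resulting singular sets do not depend on the chart or on $a$, and they define a relatively closed set $\Sigma\subset U$. By Theorem \ref{local}(1), it suffices to show that $\Sigma$ is empty.

By \cite[Theorem 3.17]{Bou}, there is $\phi\le0$ such that $\theta+\pot\phi$ is a K\"ahler current and $\{\phi=-\infty\}=X\setminus\amp$. Let $\varrho\le0$ be quasi-plurisubharmonic with $Z=\{\varrho=-\infty\}$. For small $\sigma>0$, the function
\[
\psi=\phi+\sigma(\phi+\varrho)
\]
still defines a K\"ahler current $\theta+\pot\psi$. Since $\varphi$ has minimal singularities, $\psi-\varphi\le C+\sigma(\phi+\varrho)$ on $U$. Thus $\psi-\varphi$ is finite and upper semicontinuous on $U$, and it tends to $-\infty$ along $X\setminus U$.

If $\Sigma\neq\varnothing$, then $\psi-\varphi$ attains its maximum over $\Sigma$ at some point $x$. In coordinates centered at $x$, the function $\tilde\psi=a+\psi-c|z|^2$ is plurisubharmonic for small $c>0$. For a small ball $D$ centered at $x$, we have $(\tilde\psi-u)(x)>\sup_{\Sigma\cap\del D}(\tilde\psi-u)$. This contradicts Theorem \ref{local}(2).
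\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (D), the solution satisfies the hypotheses of Proposition \ref{global}.
\end{proof}

\begin{remark}
The density may depend on the solution. Suppose that $f=e^{\lambda\varphi}f_0\in L^p$ with $p>1$ and $\lambda\in\R$, and that $f_0$ is smooth and positive on $U$. Then $f$ is locally H\"older continuous on $U$ by (D), and repeated use of Theorem \ref{main} shows that $\varphi$ is smooth on $U$.
\end{remark}

\begin{remark}\label{graft}
Theorem \ref{main} fails for general open sets $U$, even when $\theta=\omega$. B{\l}ocki's function $u=(1+|z_1|^2)|z'|^{2-2/n}$, where $z'=(z_2,\dots,z_n)$, is plurisubharmonic and locally Lipschitz. It has smooth positive Monge-Amp\`ere density, but it is not $C^2$ \cite{Blocki}.

Let $a$ be a potential of $\omega$ on a coordinate ball with $a(0)=0$ and $a\geq c|z|^2$. For small $\epsilon>0$, take a regularized maximum $\tilde u$ of $a$ and $\epsilon(1+u)$ that equals $\epsilon(1+u)$ near $0$ and $a$ near the boundary. Then $\tilde u-a$ extends by zero to an $\omega$-plurisubharmonic function. Since $\pot\tilde u\le\epsilon\pot u+C\omega$ and $|D^2u|\le C|z'|^{-2/n}$, its density is $O(|z'|^{-2(n-1)/n})$. This density lies in $L^p$ for $p<n$, and it is smooth and positive near the singular point $0$.
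\end{remark}

\section{Failure of Regularity for Integrable Densities}\label{sec5}

We now prove Theorem \ref{counter}. The density consists of a smooth background and a sequence of thin bumps along a line, accumulating at $x_0$. Each bump makes the solution steep in the directions transverse to the line, over a whole disc in that line. This makes the background negligible at the scale of the next bump, which then acts on a slightly smaller disc.

In this section $c,C>0$ are independent of the indices $k$ and $k_0$ introduced below, and $\Delta=\del_z\del_{\bar z}$ acts in one complex variable.

\subsection{Construction of the Density}
Use affine coordinates $(z,y)\in\CC\times\CC^{n-1}$ in which $\omega=\pot\log(1+|z|^2+|y|^2)$. By homogeneity, we may assume $x_0=(1,0)$. Set
\[
r_k=1+\frac1k,\qquad\Omega_k=\{z\in\CC:|z|<r_k\}.
\]
Let $\beta_k\geq0$ be a smooth function on $\CC$ with integral one and $\beta_k\le Ck^4$, supported in the disc with center $\frac12(r_k+r_{k+1})$ and radius $\frac14(r_k-r_{k+1})$. Its support lies in $\Omega_k\setminus\overline\Omega_{k+1}$. Its Green potential on $\Omega_k$ is
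\[
\gamma_k(z)=\frac1\pi\int\log\Big(1+\frac{(r_k^2-|z|^2)(r_k^2-|z'|^2)}{r_k^2|z-z'|^2}\Big)\beta_k(z')\,dV(z').
\]
It satisfies $\Delta\gamma_k=-\beta_k$ and vanishes on $\del\Omega_k$. The maximum principle and the formula give, respectively,
\begin{equation}\label{green}
0\le\gamma_k\le Ck^4\quad\text{on }\Omega_k,\qquad\gamma_k\geq ck^{-4}\quad\text{on }\Omega_{k+1}.
\end{equation}

Define
\[
a_k=\exp(-3^k),\qquad\Lambda_k=k^53^k,\qquad m_k=\Lambda_ka_k^n,\qquad M_k=k^{10}3^k.
\]
Fix $0\le\chi_0\in C_c^\infty((0,1))$ with $\int t^{n-2}\chi_0(t)\,dt=1$, and set
\[
h_k(z,y)=m_k\,\beta_k(z)\,e^{(n-1)M_k}\chi_0\big(e^{M_k}|y|^2\big).
\]
The supports of the $h_k$ are disjoint and converge to $x_0$. The integral of $h_k$ is a fixed multiple of $m_k$. Fix also a nonzero smooth function $f_*\geq0$ with compact support in the part $\{|z|>3\}$ of the affine chart. For a large integer $k_0$, let
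\[
f=a_{k_0}^n+c_*f_*+(1+|z|^2+|y|^2)^{n+1}\sum_{k\geq k_0}h_k,
\]
where $c_*$ is determined by $\int f\omega^n=\int\omega^n$. For large $k_0$, the constant $c_*$ is positive and uniformly bounded. Thus $f$ is smooth away from $x_0$, and $f\geq a_{k_0}^n$.

On the support of $h_k$ we have $f\le e^{nM_k}$. Hence, for $0<\vartheta<1$,
\[
\int f\exp\big((\log^+f)^\vartheta\big)\,\omega^n\le C+C\sum_{k\geq1}m_k\exp\big((nM_k)^\vartheta\big).
\]
The series converges because $M_k^\vartheta=o(3^k)$. This proves \eqref{orlicz}, with a bound independent of $k_0$. By (E), the solution $\varphi$ is continuous and bounded independently of $k_0$. By uniqueness, it is invariant under unitary transformations of $y$.

We may therefore regard $u=\varphi+\log(1+|z|^2+|y|^2)$ as a function of $z$ and $x=\log|y|^2$. There is $C_0$, independent of $k_0$, such that
\begin{equation}\label{C0}
|u(z,x)-\max\{x,0\}|\le C_0\qquad\text{for }|z|\le2,\ x\in\R.
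\end{equation}
The complex Hessian of $u$ in the variables $(z,y)$ has determinant $h(z,|y|^2)$, where $h=f\cdot(1+|z|^2+|y|^2)^{-n-1}$. We measure the mass in the fiber over $z$ by
\[
\mathcal M(z,x)=\int_0^{e^x}t^{n-2}h(z,t)\,dt.
\]
On $\Omega_k$ we have $\beta_j=0$ for $j<k$. If $k_0$ is large, then $\sum_{j>k}m_j\beta_j\le a_k^n$ for all $k\geq k_0$. Thus, for $k\geq k_0$ and $z\in\Omega_k$,
\begin{align}
\mathcal M(z,x)&\le a_{k_0}^n\min\{1,e^{(n-1)x}\}+a_k^n+m_k\beta_k(z)&&\text{for all }x,\label{Mupper}\\
\mathcal M(z,x)&\geq m_k\beta_k(z)&&\text{for }x\geq-M_k.\label{Mlower}
\end{align}

\subsection{The Partial Legendre Transform}
Assume from now on, for a contradiction, that $\varphi$ is smooth on $\PP^n\setminus\{x_0\}$. Then $u(z,x)$ is smooth on $\CC\times\R$, and the equation becomes
\begin{equation}\label{radial}
u_x^{n-2}\big(u_{z\bar z}u_{xx}-|u_{zx}|^2\big)=e^{(n-1)x}h(z,e^x).
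\end{equation}
We study it through Kiselman's partial Legendre transform \cite{Kis}, which is also used in \cite{WW} to construct singular local solutions.

Let $|z|\le2$. Since $u_{xx}>0$ and \eqref{C0} holds, $u_x(z,\cdot)$ is an increasing diffeomorphism from $\R$ onto $(0,1)$. For $0<\xi<1$, define smooth functions $s$ and $u^*$ by
\[
u_x\big(z,-s(z,\xi)\big)=\xi,\qquad u^*(z,\xi)=\inf_{x\in\R}\big(u(z,x)-\xi x\big).
\]
Then $s=\del_\xi u^*$ is decreasing in $\xi$, and $|u^*|\le C_0$ by \eqref{C0}. Concavity of $u^*$ in $\xi$ gives
\begin{equation}\label{slower}
s(z,\xi)\geq-4C_0\qquad\text{for }\xi\le\tfrac12.
\end{equation}

\begin{lem}\label{sigma}
For $0<a\le1/4$, there is a continuous function $\sigma_a$ on $\{|z|\le2\}$ such that
\begin{equation}\label{sigmabounds}
c\,s(z,a)-C\le\sigma_a(z)\le s(z,a^2)+C
\end{equation}
and, in the sense of distributions on $\{|z|<2\}$,
\begin{equation}\label{sigmaeq}
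\Delta\sigma_a=\frac{n-1}{a^n}\Big(2^{1-n}\mathcal M\big(z,-s(z,2a)\big)-\mathcal M\big(z,-s(z,a)\big)\Big).
\end{equation}
The constants $c,C>0$ depend only on $n$ and $C_0$.
\end{lem}

\begin{proof}
At $x=-s(z,\xi)$ we have $\Delta u^*=u_{z\bar z}-|u_{zx}|^2/u_{xx}>0$ and $\del_\xi x=1/u_{xx}$. Equation \eqref{radial} therefore says that
\[
\xi^{n-2}\Delta u^*(z,\xi)=\del_\xi\big[\mathcal M\big(z,-s(z,\xi)\big)\big].
\]
For fixed $z$, the quantity in brackets tends to zero as $\xi\to0$. By the Fubini-Tonelli theorem, the continuous function
\[
W_a(z)=(n-1)\int_0^1\tau^{n-2}u^*(z,\tau a)\,d\tau
\]
satisfies $\Delta W_a=(n-1)a^{1-n}\mathcal M(z,-s(z,a))$. Hence $\sigma_a=(W_{2a}-W_a)/a$ satisfies \eqref{sigmaeq}.

To prove \eqref{sigmabounds}, write
\[
\sigma_a(z)=(n-1)\int_0^1\tau^{n-1}\,\bar s(\tau)\,d\tau,\qquad\bar s(\tau)=\frac1{\tau a}\int_{\tau a}^{2\tau a}s(z,\xi)\,d\xi.
\]
We have $\bar s(\tau)\geq s(z,a)$ for $\tau\le1/2$, and $\bar s(\tau)\geq-4C_0$ for all $\tau$. This gives the lower bound. Since $|u^*|\le C_0$, we have $\bar s(\tau)\le2C_0/(\tau a)$, so the range $\tau\le a$ contributes at most $2C_0a^{n-2}\le2C_0$. For $\tau\geq a$, the mean $\bar s(\tau)$ is at most the nonnegative number $s(z,a^2)+4C_0$. This gives the upper bound.
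\end{proof}

\subsection{Iteration over the Scales}

\begin{lem}\label{iteration}
If $k_0$ is sufficiently large, then for every $k\geq k_0$,
\[
s(z,a_k^2)\geq3^{k+2}\qquad\text{on }\Omega_{k+1}.
\]
\end{lem}

\begin{proof}
We show that the conclusion at index $k$ follows from
\begin{equation}\label{induct}
a_{k_0}^n\min\big\{1,e^{-(n-1)s(z,2a_k)}\big\}\le a_k^n\qquad\text{on }\Omega_k.
\end{equation}
This is enough. Indeed, \eqref{induct} is trivial for $k=k_0$. Moreover $2a_{k+1}\le a_k^2$, so the conclusion at index $k$ gives
\[
e^{-(n-1)s(z,2a_{k+1})}\le a_{k+1}^{3(n-1)}\le a_{k+1}^n\qquad\text{on }\Omega_{k+1},
\]
which implies \eqref{induct} at index $k+1$.

Assume \eqref{induct}, and consider the open set $O=\{z\in\Omega_k:s(z,a_k)<M_k\}$. On $O$, we combine \eqref{sigmaeq} with \eqref{Mupper}, \eqref{Mlower} and \eqref{induct} to obtain
\[
\Delta\sigma_{a_k}\le\frac{n-1}{a_k^n}\Big(2^{1-n}\big(2a_k^n+m_k\beta_k\big)-m_k\beta_k\Big)\le1-\frac12\Lambda_k\beta_k.
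\]
Thus the function
\[
\Xi=\sigma_{a_k}-\frac12\Lambda_k\gamma_k-|z|^2,
\]
which is continuous on $\overline\Omega_k$, is superharmonic on $O$. On $\del\Omega_k$ we have $\gamma_k=0$, so $\Xi\geq-C$ by \eqref{slower} and \eqref{sigmabounds}. On $\Omega_k\setminus O$, \eqref{green} and \eqref{sigmabounds} give
\[
\Xi\geq ck^{10}3^k-Ck^93^k-C\geq0
\]
if $k_0$ is large. By the minimum principle, $\Xi\geq-C$ on all of $\Omega_k$. Using \eqref{sigmabounds} and \eqref{green} once more, we find on $\Omega_{k+1}$ that
\[
s(z,a_k^2)\geq\frac12\Lambda_k\gamma_k(z)-C\geq ck3^k-C.
\]
The constants do not depend on $k$ or $k_0$, so the right side exceeds $3^{k+2}$ if $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The threshold for $k_0$ in Lemma \ref{iteration} depends only on $n$, $C_0$ and the fixed cutoff functions. Fix $k_0$ above it, and suppose that $\varphi$ is smooth on $\PP^n\setminus\{x_0\}$. Then $u$ is smooth near $(z,y)=(0,0)$ and radial in $y$, so $u_x(0,x)\le C'e^x$ for some $C'$ and all $x\le0$. Taking $x=-s(0,a_k^2)$ and using Lemma \ref{iteration}, we get
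\[
a_k^2\le C'\exp(-3^{k+2})=C'a_k^9\qquad\text{for all }k\geq k_0.
\]
This is impossible, since $a_k\to0$. Hence $\varphi$ is not smooth on $U=\PP^n\setminus\{x_0\}$.

On the other hand, $\varphi$ is bounded, and $f$ is smooth and positive on $U$. By Proposition \ref{global}, $\varphi$ cannot be locally H\"older continuous on $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
Bedford, E. and Taylor, B. A.:
\emph{The Dirichlet problem for a complex Monge-Amp\`ere equation},
Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{Blocki}
B{\l}ocki, Z.:
\emph{On the regularity of the complex Monge-Amp\`ere operator},
Contemp. Math. \textbf{222} (1999), 181--189.

\bibitem{Bou}
Boucksom, S.:
\emph{Divisorial Zariski decompositions on compact complex manifolds},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{37} (2004), 45--76.

\bibitem{BEGZ}
Boucksom, S., Eyssidieux, P., Guedj, V. and Zeriahi, A.:
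\emph{Monge-Amp\`ere equations in big cohomology classes},
Acta Math. \textbf{205} (2010), 199--262.

\bibitem{Caf}
Caffarelli, L.:
\emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity},
Ann. of Math. \textbf{131} (1990), 129--134.

\bibitem{CKNS}
Caffarelli, L., Kohn, J. J., Nirenberg, L. and Spruck, J.:
\emph{The Dirichlet problem for nonlinear second order elliptic equations, II},
Comm. Pure Appl. Math. \textbf{38} (1985), 209--252.

\bibitem{CH}
Chen, X. and He, W.:
\emph{The complex Monge-Amp\`ere equation on compact K\"ahler manifolds},
Math. Ann. \textbf{354} (2012), 1583--1600.

\bibitem{DDGHKZ}
Demailly, J.-P., Dinew, S., Guedj, V., Hiep, P. H., Ko{\l}odziej, S. and Zeriahi, A.:
\emph{H\"older continuous solutions to Monge-Amp\`ere equations},
J. Eur. Math. Soc. \textbf{16} (2014), 619--647.

\bibitem{DHHLSZ}
Deng, J., Hu, J., Huang, L., Liu, J., Sheng, L. and Zhang, X.:
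\emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`ere equation},
arXiv:2611.41865.

\bibitem{DL}
Di Nezza, E. and Lu, C. H.:
\emph{Complex Monge-Amp\`ere equations on quasi-projective varieties},
J. Reine Angew. Math. \textbf{727} (2017), 145--167.

\bibitem{DGZ}
Dinew, S., Guedj, V. and Zeriahi, A.:
\emph{Open problems in pluripotential theory},
Complex Var. Elliptic Equ. \textbf{61} (2016), 902--930.

\bibitem{Do}
Do, H.-S.:
\emph{Weak solution of parabolic complex Monge-Amp\`ere equation},
arXiv:1506.01506.

\bibitem{GM}
Guyett, R. and Mc Gowan, R.:
\emph{Regularity of solutions to complex Monge-Amp\`ere equations in big classes},
arXiv:2611.23094.

\bibitem{HL}
Hou, Z. and Li, Q.:
\emph{Energy functionals and complex Monge-Amp\`ere equations},
J. Inst. Math. Jussieu \textbf{9} (2010), 463--476.

\bibitem{HZ}
Huang, L. and Zhang, X.:
\emph{The Dirichlet problem for complex Monge-Amp\`ere equations with H\"older continuous right-hand sides},
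arXiv:2611.11173.

\bibitem{HLT}
Hung, J.-Y., Liu, J. and Trudinger, N.:
\emph{A new approach to interior estimates for fully nonlinear elliptic equations, II: Complex Monge-Amp\`ere equations},
arXiv:2612.40295.

\bibitem{Kis}
Kiselman, C. O.:
\emph{The partial Legendre transformation for plurisubharmonic functions},
Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{Kol}
Ko{\l}odziej, S.:
\emph{The complex Monge-Amp\`ere equation},
Acta Math. \textbf{180} (1998), 69--117.

\bibitem{LLZ}
Li, C., Li, J. and Zhang, X.:
\emph{A $C^{2,\alpha}$ estimate of the complex Monge-Amp\`ere equation},
J. Funct. Anal. \textbf{275} (2018), 149--169.

\bibitem{LWZ}
Li, H., Wang, B. and Zheng, K.:
\emph{Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations on compact K\"ahler manifolds},
arXiv:2610.14870.

\bibitem{Sey}
Seyyedali, R.:
\emph{Second order estimates for complex Monge-Amp\`ere equations with continuous right-hand side on compact K\"ahler manifolds},
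arXiv:2612.42415.

\bibitem{Tru}
Trusiani, A.:
\emph{Smooth Monge-Amp\`ere solutions in big cohomology classes},
arXiv:2612.18955.

\bibitem{Tsuji}
Tsuji, H.:
\emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type},
Math. Ann. \textbf{281} (1988), 123--133.

\bibitem{WW}
Wang, J. and Wang, W.:
\emph{Singular solutions to the complex Monge-Amp\`ere equation II},
arXiv:2610.28606.

\bibitem{Yau}
Yau, S.-T.:
\emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I},
Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
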